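\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\u{{\boldsymbol{u}}}
\def\v{{\boldsymbol{v}}}
\def\n{{\boldsymbol{n}}}
\def\HH{{\boldsymbol{H}}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\R{\mathbb{R}}
\def\Q{{\mathcal Q}}
\def\NN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cE{{\mathcal E}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Singularities of the Cahn-Hilliard-Hele-Shaw system]
{On the singularities of the Cahn-Hilliard-Hele-Shaw system}
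\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a diffuse interface model for a binary fluid in a three-dimensional porous medium. A convective Cahn-Hilliard equation for the phase field $\phi$ is coupled with Darcy's law (CHHS system) or with Brinkman's law (CHB system). It is not known whether large strong solutions to the CHHS system can blow up. We prove that blow-up is decided by the phase field at a single instant. A strong solution blows up at time $T$ if and only if $\phi(T)$ is discontinuous, and the interior blow-up points are exactly the points of discontinuity. No bound beyond the energy is assumed at earlier times. The underlying estimate is uniform in the Brinkman viscosity and gives
$\|\phi(t)\|_{H^2}\leq C\exp(c\|\nabla\phi(t)\|_{L^3}^3)$,
with the same $t$ on both sides. We deduce that at a singularity the critical norm grows at least at the self-similar rate. We also show that a vanishing viscosity limit of CHB solutions is strong near a given time if and only if its phase field is continuous at that time.
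\end{abstract}

\maketitle

\section{Introduction}

\noindent
Darcy's law describes a viscous fluid which is confined between two close plates or seeps through a porous medium. In order to follow two such fluids through pinch-off and reconnection, Lee, Lowengrub and Goodman \cite{LLG} coupled it with a Cahn-Hilliard equation. For incompressible fluids of equal density in a bounded domain $\Omega\subset\R^3$, and with an additional Brinkman viscosity $\nu\geq0$, the model is
\begin{align}
\label{S1}
&\partial_t\phi+\u\cdot\nabla\phi=M\Delta\mu,\\
\label{S2}
&\mu=-\varepsilon\Delta\phi+\frac1\varepsilon f(\phi),\\
\label{S3}
&-\nu\Delta\u+\eta\u=-\nabla p-\gamma\phi\nabla\mu,\qquad\nabla\cdot\u=0.
\end{align}
The unknowns are the phase field $\phi$, the chemical potential $\mu$, the velocity $\u$ and the pressure $p$. The constants $M,\varepsilon,\eta,\gamma$ are positive, and $f$ is the derivative of a double well potential. On $\partial\Omega$ we impose $\partial_\n\phi=\partial_\n\mu=0$, together with $\u=\mathbf 0$ if $\nu>0$ and $\u\cdot\n=0$ if $\nu=0$. These two cases are the Cahn-Hilliard-Brinkman (CHB) and the Cahn-Hilliard-Hele-Shaw (CHHS) system, respectively.

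Bosia, Conti and Grasselli \cite{BCG} proved that the CHB system is globally well posed and that, as $\nu\to0$, its solutions converge along subsequences to weak solutions of the CHHS system. In dimension three the regularity of these limits is unknown. Strong solutions have been constructed for short times, or for data close to suitable equilibria (see \cite{LTZ,WW,WZ}, and \cite{Gi,GGW} for logarithmic potentials). Their global existence for large data is still listed as open in \cite{GOW}.

The difficulty was identified by Wang and Zhang \cite{WZ}. The principal part of the CHHS system is invariant under $\phi(x,t)\mapsto\phi(\lambda x,\lambda^4t)$. Thus $\|\phi\|_{L^\infty}$ and $\|\nabla\phi\|_{L^3}$ are critical, the energy is supercritical, and there is no maximum principle. They showed that, on the torus, blow-up at time $T$ forces
$$\int_0^T\|\nabla\phi\|_{L^\infty}^4\,\d t=\infty\qquad\text{and}\qquad\int_0^T\|\phi\|_{C^\alpha}^{8/\alpha}\,\d t=\infty,\quad 0<\alpha<1.$$
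These criteria involve subcritical norms and the history of the solution. They say nothing about the state reached at time $T$.

Our aim is to characterize the singularities. We show that a strong solution blows up at time $T$ \emph{if and only if the single function $\phi(T)$ is discontinuous}. In the interior, the same equivalence holds point by point. Moreover, in case of blow-up,
\begin{equation}
\label{rate0}
\int_\Omega|\nabla\phi(t)|^3\geq c\log\frac1{T-t}
\end{equation}
for every $t$ close to $T$, which is the rate that a self-similar singularity would have. Both the criterion and the rate come from an a priori estimate that is uniform in $\nu\geq0$, holds up to the boundary, and allows any viscosity contrast between the two fluids. It also identifies the regular times of the weak solutions built in \cite{BCG}. We do not decide whether a discontinuity can actually form, so global regularity remains open.

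The closest results we know concern the Navier-Stokes equations. There, blow-up is excluded if the critical $L^3$ norm stays bounded \cite{ESS}, or is bounded along a sequence of times \cite{Se}. The final profile enters the criterion of \cite{AB}, but only together with a critical bound at earlier times. Tao \cite{Ta} obtained a triple logarithmic rate along a sequence of times, and Barker and Prange \cite{BP} obtained the analogue of \eqref{rate0} under a Type~I assumption. We need no assumption of this kind.

The reason is a feature of the present system. Transport by $\u$ preserves $\|\phi\|_{L^2}$ and decreases $\|\nabla\phi\|_{L^2}$. Hence the quotient of the second norm by the first cannot grow along the principal part of the flow, however large $\u$ is, and a concentrating solution must leave a trace in $L^2$. Such quotients are a classical tool for backward uniqueness \cite{BT}. We use their monotonicity in a linear form, modeled on the cone condition for inertial manifolds \cite{MPS}. A duality argument then shows that a trace which is small in $L^\infty$ is negligible in $L^2$, compared with the dissipation that produced it. To localize the result we also need an $\varepsilon$-regularity lemma, for which we adapt the method of \cite{CKN,Li} (see \cite{OR} for another fourth order equation).

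Section~\ref{Sec2} contains the statements and some spectral estimates, and Section~\ref{Sec3} the energy bounds. The key decay estimate is proved in Section~\ref{Sec4} and iterated in Section~\ref{Sec5}. Section~\ref{Sec6} deals with the limit $\nu\to0$, and Section~\ref{Sec7} with the blow-up set.

\section{Preliminaries and main results}
\label{Sec2}

\subsection*{Assumptions on $F$ and $f$}
Let $f\in C^2(\R)$ with $f(0)=0$, and let $F$ be the primitive of $f$ vanishing at $0$. We require that, for some $c_f>0$,
$$|f''(s)|\leq c_f(1+|s|),\qquad F(s)\geq-c_f,\qquad\forall s\in\R.$$
The quartic double well is the model case.

\subsection*{Functional spaces}
The domain $\Omega\subset\R^3$ is bounded, connected and of class $C^\infty$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2(\Omega)$, and $\|\cdot\|_k$ for the norm of $H^k(\Omega)$. We denote by $\HH$ the space of divergence free $L^2$ fields tangent to $\partial\Omega$, and by $\mathbb P$ the orthogonal projection onto $\HH$.

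Let $A=-\Delta$ with Neumann boundary conditions, and set $|w|_k=\|A^{k/2}w\|$. In particular
$$|w|_1=\|\nabla w\|,\qquad|w|_2=\|\Delta w\|,\qquad|w|_3=\|\nabla\Delta w\|.$$
On functions in $D(A^{k/2})$ with zero mean, $|\cdot|_k$ is equivalent to $\|\cdot\|_k$.

Fix $\varrho\in C_c^\infty(-4,4)$ with $0\leq\varrho\leq1$ and $\varrho=1$ on $[-1,1]$. Define
$$S_k=\varrho(4^{-k}A),\qquad P_0=S_0,\qquad P_k=S_k-S_{k-1}\quad(k\geq1).$$
These operators have finite rank and smooth range. The average oscillation of a function $h$ over the first $J$ dyadic scales is
$$\omega_J(h)=\frac1J\sum_{k=1}^J\|P_kh\|_{L^\infty}.$$

\subsection*{Notation}
Rescaling $t$ and $\phi$, which only modifies $f$ and $\nu$, we normalize $M=\varepsilon=\gamma=\eta=1$. The letter $c$ denotes positive constants depending at most on $\Omega$. The symbol $\Q$ denotes increasing functions which may also depend on $f$. Neither depends on $\nu$.

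\subsection{Statement of the main results}

\begin{definition}
\label{d:strong}
A pair $(\phi,\u)$ is a \emph{dissipative strong solution} on an interval $I$ if
$$\phi\in L^2(I';D(A^2))\cap H^1(I';L^2(\Omega)),\qquad\u\in L^2(I';\HH)$$
for every compact interval $I'\subset I$, equations \eqref{S1}-\eqref{S2} hold almost everywhere, and
\begin{equation}
\label{DISS}
\|\u\|^2\leq\la\mu\nabla\phi,\u\ra\qquad\text{for a.e. }t\in I.
\end{equation}
If $\u=\mathbb P(\mu\nabla\phi)$, we call it a \emph{strong solution to the CHHS system}.
\end{definition}

\begin{remark}
Inequality \eqref{DISS} is obtained by testing \eqref{S3} with $\u$. It holds for every $\nu\geq0$, and also when $\eta$ is replaced by any function $\eta(\phi)\geq1$, as in the model with unmatched viscosities of \cite{WZ}. Every weak solution to the CHB system is a dissipative strong solution for $t>0$ (Lemma~\ref{l:CHB}).
\end{remark}

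Our basic estimate bounds the $H^2$ norm in terms of finitely many modes of $\phi$ at one time.

\begin{theorem}
\label{t:main}
There is $\delta_*>0$, depending only on $\Omega$, such that for all $R,\tau>0$ there is $J_0=J_0(R,\tau,\Omega,f)$ with the following property. Let $(\phi,\u)$ be a dissipative strong solution on $(0,T)$ with $\sup_t\|\phi(t)\|_1\leq R$, and let $t_0\in(\tau,T)$. If
$$\omega_J(\phi(t_0))\leq\delta_*\qquad\text{for some }J\geq J_0,$$
then
$$\|\Delta\phi(t)\|^2\leq2^J\qquad\text{for all }t\in(0,T)\text{ with }|t-t_0|\leq4^{-J}.$$
In particular, for some $C=C(R,\tau,\Omega,f)$,
\begin{equation}
\label{same}
\|\phi(t)\|_2\leq C\exp\big(c\|\nabla\phi(t)\|_{L^3}^3\big),\qquad\forall t\in(\tau,T).
\end{equation}
\end{theorem}

Now let $(\phi,\u)$ be a dissipative strong solution on $[0,T)$, with $T<\infty$. By Lemma~\ref{l:energy} below, $\phi(t)$ has a weak limit $\phi(T)$ in $H^1(\Omega)$ as $t\uparrow T$. We say that the solution \emph{blows up} at $T$ if $\sup_{t<T}\|\phi(t)\|_2=\infty$.

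\begin{theorem}
\label{t:blow}
For a dissipative strong solution on $[0,T)$ the following are equivalent:
\begin{itemize}
\item[(i)] the solution does not blow up at $T$;
\item[(ii)] $\phi(T)\in C(\overline\Omega)$;
\item[(iii)] $\liminf_{J\to\infty}\omega_J(\phi(T))<\delta_*$.
\end{itemize}
If the solution blows up, then \eqref{rate0} holds for all $t<T$ close enough to $T$.
\end{theorem}

Condition (iii) also holds when $\phi(T)$ belongs to $W^{1,3}(\Omega)$, hence when it belongs to $H^{3/2}(\Omega)$, or when its oscillation is small.

We call $x_0\in\Omega$ a \emph{blow-up point} if $\sup_{t<T}\|\phi(t)\|_{H^2(B)}=\infty$ for every ball $B\subset\Omega$ centered at $x_0$. We say that $h$ is continuous at $x_0$ if its essential oscillation on such balls tends to zero with the radius.

\begin{theorem}
\label{t:local}
Let $(\phi,\u)$ be a strong solution to the CHHS system on $[0,T)$. Then $x_0\in\Omega$ is a blow-up point if and only if $\phi(T)$ is not continuous at $x_0$. In this case, for every ball $B\subset\Omega$ centered at $x_0$,
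$$\operatorname*{ess\,osc}_B\phi(T)\geq c\qquad\text{and}\qquad\liminf_{t\uparrow T}\frac{1}{|\log(T-t)|}\int_B|\nabla\phi(t)|^3\geq c.$$
\end{theorem}

\begin{remark}
A singularity of the form $\Phi\big((x-x_0)/(T-t)^{1/4}\big)$, with $|\nabla\Phi(y)|$ of order $|y|^{-1}$ at infinity, would have $\|\nabla\phi(t)\|_{L^3}^3$ of order $|\log(T-t)|$. So the rate cannot be improved without ruling out such singularities.
\end{remark}

We finally turn to vanishing viscosity, and recall \cite[Theorems 2.5 and 2.11, Lemma 3.1]{BCG}. Given $\phi_0\in H^1(\Omega)$, $T>0$ and $\nu>0$, the CHB system has a unique weak solution
$$\phi_\nu\in C([0,T];H^1)\cap L^2(0,T;D(A^{3/2})),\qquad\u_\nu\in L^2(0,T;H^1_0\cap\HH),$$
and $\|\phi_\nu(t)\|_1\leq\Q(\|\phi_0\|_1)$. Along suitable sequences $\nu_n\to0$,
\begin{equation}
\label{conv}
\phi_{\nu_n}\to\phi\ \text{ in }L^2(0,T;H^2),\qquad\u_{\nu_n}\rightharpoonup\u\ \text{ in }L^2(0,T;\HH),
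\end{equation}
where $(\phi,\u)$ is a weak solution to the CHHS system and $\phi$ is weakly continuous in $H^1$.

\begin{theorem}
\label{t:nu}
Let $(\phi,\u)$ be as in \eqref{conv} and let $t_0\in(0,T)$. Then $(\phi,\u)$ is a strong solution to the CHHS system in a neighborhood of $t_0$ if and only if $\phi(t_0)\in C(\overline\Omega)$, and if and only if $\liminf_{J\to\infty}\omega_J(\phi(t_0))<\delta_*$. In this case $\phi_{\nu_n}$ is bounded in $L^\infty(H^2)\cap L^2(H^4)$ near $t_0$, uniformly in $n$.
\end{theorem}

In particular, a limit belonging to the endpoint class $L^\infty(0,T;W^{1,3}(\Omega))$ is strong on $(0,T)$.

\subsection{Basic inequalities}
We use two classical facts. First, the kernel $K_s$ of $\e^{-sA}$ satisfies (see, e.g., \cite{Mo})
\begin{equation}
\label{gauss}
|K_s(x,y)|+\sqrt s\,|\nabla_xK_s(x,y)|\leq cs^{-3/2}\e^{-|x-y|^2/(cs)},\qquad0<s\leq1.
\end{equation}
Second, as a consequence (see \cite[Section 3.4]{Da} or \cite[Chapter 7]{Ou}),
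\begin{equation}
\label{cplx}
\|\e^{-zA}\|_{L^p\to L^p}\leq c\,(|z|/\operatorname{Re}z)^3,\qquad0<\operatorname{Re}z\leq1,\quad1\leq p\leq\infty.
\end{equation}

\begin{lemma}
\label{l:mult}
Let $\Phi\in C_c^\infty(-L,L)$, $0<r\leq1$ and $1\leq p\leq q\leq\infty$. Then
\begin{equation}
\label{mult}
\|\Phi(r^2A)w\|_{L^q}+r\|\nabla\Phi(r^2A)w\|_{L^q}\leq c_L\|\Phi\|_{C^5}\,r^{\frac3q-\frac3p}\|w\|_{L^p}.
\end{equation}
Moreover,
\begin{gather}
\label{blocks}
\|P_kh\|_{L^\infty}\leq c\min\{\|h\|_{L^\infty},\,2^{k/2}\|h\|_1\},\\
\label{L3}
\omega_J(h)\leq cJ^{-1/3}\|\nabla h\|_{L^3},
\end{gather}
and $\omega_J(h)\to0$ as $J\to\infty$ for every $h\in C(\overline\Omega)$.
\end{lemma}

\begin{proof}
Write $\e^{2\lambda}\Phi(\lambda)=\int_\R b(s)\e^{is\lambda}\,\d s$, so that $\int_\R|b(s)|(1+|s|)^3\,\d s\leq c_L\|\Phi\|_{C^5}$. Then
$$\Phi(r^2A)=\e^{-r^2A}\int_\R b(s)\e^{-(1-is)r^2A}\,\d s,$$
and \eqref{mult} follows from \eqref{gauss} and \eqref{cplx}. The choices $p=\infty$ and $p=6$ give \eqref{blocks}.

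For $k\geq1$ let $T_k$ be the adjoint of $\nabla A^{-1}P_k$, so that $P_kh=T_k\nabla h$. The map $\boldsymbol w\mapsto(2^kT_k\boldsymbol w)_k$ is bounded from $L^2$ to $\ell^2(L^2)$ by the spectral theorem. It is bounded from $L^\infty$ to $\ell^\infty(L^\infty)$ by \eqref{mult} with $p=q=1$. By interpolation it is bounded from $L^3$ to $\ell^3(L^3)$. Since $P_k=S_{k+1}P_k$, we get
$$\sum_{k\geq1}\|P_kh\|_{L^\infty}^3\leq c\sum_{k\geq1}\|2^kP_kh\|_{L^3}^3\leq c\|\nabla h\|_{L^3}^3,$$
and H\"older's inequality yields \eqref{L3}. The last claim follows from \eqref{blocks}, \eqref{L3} and the density of $C^1(\overline\Omega)$ in $C(\overline\Omega)$.
\end{proof}

\section{Basic estimates}
\label{Sec3}

\subsection{Energy estimates}

\begin{lemma}
\label{l:energy}
Let $(\phi,\u)$ be a dissipative strong solution on $I$. Then $\|\phi(t)\|_1\leq\Q(\|\phi(s)\|_1)$ for $s\leq t$. If $\sup_I\|\phi\|_1\leq R$ and $|I|\leq2$, then
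\begin{equation}
\label{ebase}
\int_I\big(\|\nabla\mu\|^2+\|\u\|^2+\|\phi\|_3^2+\|\Delta f(\phi)\|^2\big)\d t\leq\Q(R)
\end{equation}
and, for $\xi\in C^1(\overline\Omega)$ and $s,t\in I$,
\begin{equation}
\label{equi}
|\la\phi(t)-\phi(s),\xi\ra|\leq\Q(R)\|\nabla\xi\|_{L^\infty}|t-s|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{S1} with $\mu$ and using \eqref{DISS}, we find
$$\ddt\Big(\frac12\|\nabla\phi\|^2+\int_\Omega F(\phi)\Big)+\|\nabla\mu\|^2+\|\u\|^2\leq0.$$
The mean of $\phi$ is conserved, so this gives the first claim and bounds the first two terms in \eqref{ebase}. Next,
$$\|\nabla f(\phi)\|\leq\|f'(\phi)\|_{L^3}\|\nabla\phi\|_{L^6}\leq\Q(R)\|\phi\|_3^{1/2},$$
so that $\|\phi\|_3\leq c\|\nabla\mu\|+\Q(R)$. Furthermore,
\begin{equation}
\label{Df}
\|\Delta f(\phi)\|\leq\|f'(\phi)\|_{L^3}\|\Delta\phi\|_{L^6}+\|f''(\phi)\|_{L^6}\|\nabla\phi\|_{L^6}^2\leq\Q(R)\|\phi\|_3.
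\end{equation}
This proves \eqref{ebase}. Finally, \eqref{equi} follows from $\la\partial_t\phi,\xi\ra=\la\phi\u-\nabla\mu,\nabla\xi\ra$.
\end{proof}

\subsection{Further estimates}
From now on the potential is treated as a source term.

\begin{definition}
A triple $(\varphi,\v,G)$ is \emph{admissible} on $I$ if $(\varphi,\v)$ has the regularity of Definition~\ref{d:strong}, $G\in L^2(I;L^2(\Omega))$, and almost everywhere in $I$
\begin{equation}
\label{adm}
\partial_t\varphi+\v\cdot\nabla\varphi+A^2\varphi=G,\qquad\|\v\|^2\leq\la\v\cdot\nabla\varphi,A\varphi\ra.
\end{equation}
It has \emph{size $R$} if $\sup_I\|\varphi\|_1^2+\int_I\|G\|^2\,\d t\leq R^2$.
\end{definition}

Since $f(\phi)\nabla\phi$ is a gradient, in the setting of \eqref{ebase} the triple $(\phi,\u,\Delta f(\phi))$ is admissible, of size $\Q(R)$.

\begin{lemma}
An admissible triple satisfies
\begin{gather}
\label{H1}
\ddt|\varphi|_1^2+|\varphi|_3^2+\|\v\|^2\leq|\varphi|_1^2+\|G\|^2,\\
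\label{drift}
\|\v\cdot\nabla\varphi\|\leq c|\varphi|_2^{5/2}|\varphi|_4^{1/2},\\
\label{H2}
\ddt|\varphi|_2^2+|\varphi|_4^2\leq c_0\big(|\varphi|_2^{10}+\|G\|^2\big),
\end{gather}
where $c_0$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
For \eqref{H1}, test the equation with $A\varphi$ and use $|\varphi|_2^2\leq|\varphi|_1|\varphi|_3$. By \eqref{adm} we have $\|\v\|\leq\|\nabla\varphi\|_{L^\infty}|\varphi|_2$, while Agmon's inequality gives
$$\|\nabla\varphi\|_{L^\infty}^2\leq c|\varphi|_2|\varphi|_3\leq c|\varphi|_2^{3/2}|\varphi|_4^{1/2}.$$
This proves \eqref{drift}. Testing the equation with $A^2\varphi$ and applying Young's inequality, we obtain \eqref{H2}.
\end{proof}

\section{Decay of the dissipation}
\label{Sec4}

For an admissible triple defined up to time $0$ we set
$$\NN(r)=\int_{-r^4}^0\big(|\varphi|_3^2+\|\v\|^2+r^{-2}|\varphi|_2^2\big)\d t.$$
The ratio $\NN(r)/r$ is scale invariant. We shall prove that it decreases whenever $\varphi(0)$ oscillates little near the scale $r$, however large the ratio is. The oscillation near the scale $2^{-j}$ is measured by the frequency envelope
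$$\Lambda_j(h)=\sum_{k\geq0}2^{-|k-j|}\|P_kh\|_{L^\infty}.$$

\begin{lemma}
\label{l:env}
Let $h\in H^1(\Omega)$, $j\geq0$ and $r=2^{-j}$. For $\Phi\in C_c^\infty(-L,L)$ and $l\geq j$,
\begin{gather}
\label{env1}
r\|\nabla\Phi(r^2A)h\|_{L^\infty}+r^2\|A\Phi(r^2A)h\|_{L^\infty}\leq c_L\|\Phi\|_{C^5}\Lambda_j(h),\\
\label{env2}
\int_0^\infty\|\nabla\e^{-sA^2}(I-S_l)h\|_{L^\infty}^2\,\d s\leq c\,r^2\Lambda_j(h)^2.
\end{gather}
\end{lemma}

\begin{proof}
Let $a_k=\|P_kh\|_{L^\infty}$. We have $\Phi(r^2A)h=\sum_{k\leq j+c_L}S_{k+1}\Phi(r^2A)P_kh$. By \eqref{mult}, the left-hand side of \eqref{env1} is at most
$$c_L\|\Phi\|_{C^5}\sum_{k\leq j+c_L}(2^{k-j}+4^{k-j})a_k,$$
and \eqref{env1} follows.

For $k\geq1$ we can write $\e^{-sA^2}P_k=\Phi_s(4^{-k}A)P_k$, where $\Phi_s(\lambda)$ is $\e^{-16^ks\lambda^2}$ times a fixed cutoff supported in $[1/8,8]$. Then \eqref{mult} gives
$$\|\nabla\e^{-sA^2}P_kh\|_{L^\infty}\leq c\,2^k\e^{-16^ks/c}a_k.$$
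The $L^2$ norm in $s$ of the right-hand side is at most $c2^{-k}a_k$. Summing over $k>l$ proves \eqref{env2}.
\end{proof}

\begin{proposition}
\label{p:step}
There exist an integer $n\geq2$ and $\delta\in(0,1)$, depending only on $\Omega$, such that the following holds with $\theta=2^{-n}$. Let $r=2^{-j}$, $j\geq0$, and let $(\varphi,\v,G)$ be admissible on $[-r^4,0]$. If $\Lambda_j(\varphi(0))\leq\delta$, then
$$\NN(\theta r)\leq\frac12\theta^{3/2}\Big(\NN(r)+\frac{r^2}{\delta}\int_{-r^4}^0\|G\|^2\,\d t\Big).$$
\end{proposition}

\begin{proof}
Replace $(\varphi,\v,G)$ by $(\varphi,r^3\v,r^4G)(rx,r^4t)$ and $\Omega$ by $r^{-1}\Omega$. The relations \eqref{adm} are preserved, and both sides of the claim are divided by $r$. We keep the symbols $A$ and $S_l=\varrho(4^{-l}A)$ for the operators on the dilated domain. The bounds \eqref{env1}-\eqref{env2} become the same bounds with $r=1$, $l\geq0$ and $\delta$ in place of $\Lambda_j$. Apart from them we only use integration by parts and the spectral theorem, so all constants are independent of $j$. Set
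$$h=\varphi(0),\qquad h_l=(I-S_l)h,\qquad m=\NN(1)+\frac1\delta\int_{-1}^0\|G\|^2\,\d t.$$
We assume $\delta\leq\theta^6$. Below, $c$ is independent of $\theta$ and $\delta$, while $c_\theta$ may depend on $\theta$ but not on $\delta$.

\smallskip
\noindent\emph{Step 1: a rough bound.}
Let $g_0=S_0h$, $\psi=\varphi-g_0$ and $y=\sup_{[-1,0]}\|\psi\|^2$. The spectrum of $g_0$ lies in $[0,4]$. Splitting $\psi$ at this frequency, we get
\begin{equation}
\label{psi}
|\psi|_k\leq c(\|\psi\|+|\varphi|_3),\qquad k\leq3.
\end{equation}
Since $\la\v\cdot\nabla\psi,\psi\ra=0$,
$$\frac12\ddt\|\psi\|^2=-\la A\varphi,A\psi\ra+\la G-\v\cdot\nabla g_0,\psi\ra.$$
Here $\|\nabla g_0\|_{L^\infty}\leq c\delta$ by \eqref{env1}, and $\psi(0)=h_0$. Integrating backward from $0$ we obtain $y\leq\|h_0\|^2+c(m+\sqrt{my})$, whence
\begin{equation}
\label{rough}
y\leq2\|h_0\|^2+cm.
\end{equation}

\smallskip
\noindent\emph{Step 2: the high frequencies of the final state.}
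For $l\geq0$ and $t\leq0$ let $\zeta(t)=\e^{tA^2}h_l$. The spectrum of $h_l$ lies in $[4^l,\infty)$, so $\|\zeta(t)\|\leq\e^{16^lt}\|h_l\|$. By \eqref{adm},
$$\ddt\la\varphi,\zeta\ra=\la\psi\v,\nabla\zeta\ra+\la G-\v\cdot\nabla g_0,\zeta\ra.$$
Choose $t_1\in(-1,-1/2)$ with $|\varphi(t_1)|_2^2\leq2m$. Then
$$|\la\varphi(t_1),\zeta(t_1)\ra|\leq\sqrt{2m}\,\e^{-16^l/2}\|h_l\|.$$
By \eqref{env2}, the time integral of $|\la\psi\v,\nabla\zeta\ra|$ is at most $c\delta\sqrt{my}$. Integrating over $(t_1,0)$, we find
$$\|h_l\|^2\leq\la h,h_l\ra\leq c\sqrt m\,\big(\e^{-16^l/2}+\sqrt\delta\big)\|h_l\|+c\delta\sqrt{my}.$$
For $l=0$, this and \eqref{rough} give $y\leq cm+c\sqrt{my}$. Therefore
\begin{equation}
\label{residue}
y\leq cm\qquad\text{and}\qquad\|h_l\|^2\leq c\big(\e^{-16^l}+\delta\big)m,\quad\forall l\geq0.
\end{equation}
Writing $g_0=\varphi-\psi$, averaging in time and using \eqref{psi}, we get $|g_0|_2^2+|g_0|_3^2\leq cm$. Since $S_nh=g_0+\sum_{l=1}^n(h_{l-1}-h_l)$ and $\delta\leq\theta^6$, it follows that
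\begin{equation}
\label{Sn}
|S_nh|_2+|S_nh|_3\leq c\sqrt m\,\Big(1+\sum_{l=1}^n8^l\big(\e^{-16^{l-1}/2}+\sqrt\delta\big)\Big)\leq c\sqrt m.
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison with a linear flow.}
On $I_\theta=[-2\theta^4,0]$ define
$$g(t)=\e^{-tA^2}S_nh,\qquad w=\varphi-g.$$
The spectrum of $S_nh$ lies in $[0,4\theta^{-2}]$, where $\e^{-t\lambda^2}\leq\e^{32}$. Thus \eqref{Sn} and \eqref{env1} give
\begin{equation}
\label{gb}
|g|_2^2+|g|_3^2\leq cm,\qquad\|\nabla g\|_{L^\infty}+\|Ag\|_{L^\infty}\leq c_\theta\delta\qquad\text{on }I_\theta.
\end{equation}
Moreover, $\|g(t)-g_0\|\leq\|h_0\|+\|h_n\|+\int_{I_\theta}\|A^2g\|\,\d t\leq c_\theta\sqrt m$. Hence
\begin{equation}
\label{wb}
\sup_{I_\theta}\|w\|^2\leq c_\theta m,\qquad\int_{I_\theta}\big(|w|_2^2+|w|_3^2\big)\d t\leq cm.
\end{equation}
We have $\partial_tw+\v\cdot\nabla\varphi+A^2w=G$ and $w(0)=h_n$. Let $Y=\|w\|^2$ and $Z=|w|_1^2$. Testing with $w$, and then with $Aw=A\varphi-Ag$, and using the inequality in \eqref{adm}, we obtain
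\begin{align}
\label{Y}
Y'+2|w|_2^2&=e_1:=2\la G-\v\cdot\nabla g,w\ra,\\
\label{Z}
Z'+2|w|_3^2+2\|\v\|^2&\leq e_2:=2\la G,Aw\ra+2\la\v\cdot\nabla\varphi,Ag\ra.
\end{align}
Observe that
$$|\la\v\cdot\nabla\varphi,Ag\ra|\leq\|\v\|\big(|w|_1\|Ag\|_{L^\infty}+\|\nabla g\|_{L^\infty}|g|_2\big),$$
and that $|w|_1\leq\|w\|+|w|_2$. Recalling \eqref{gb}, \eqref{wb} and $\int\|G\|^2\,\d t\leq\delta m$, we deduce
\begin{equation}
\label{err}
\int_{I_\theta}(|e_1|+|e_2|)\,\d t\leq c_\theta\sqrt\delta\,m.
\end{equation}

\smallskip
\noindent\emph{Step 4: the cone inequality.}
Let $\sigma=\theta^3$ and $W=Y-\sigma Z$. For $x\geq0$ we have
$$x^2(1-x)\leq1-x\qquad\text{and}\qquad x\leq x^3+2(1-x),$$
because $(1-x)^2(1+x)\geq0$ and $(1-x)^2(2+x)\geq0$. Applied to the operator $\sigma A$, these inequalities give
\begin{equation}
\label{spec}
|w|_2^2-\sigma|w|_3^2\leq\sigma^{-2}W,\qquad Z\leq\sigma^2|w|_3^2+2\sigma^{-1}W.
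\end{equation}
From \eqref{Y}, \eqref{Z} and the first inequality in \eqref{spec},
$$W'\geq-2\sigma^{-2}W-|e_1|-|e_2|.$$
Since $W(0)\leq\|h_n\|^2$, Gronwall's lemma run backward in time, together with \eqref{residue} and \eqref{err}, yields
$$W(s)\leq\e^{4\theta^{-2}}\big(c\,\e^{-\theta^{-4}}+c_\theta\sqrt\delta\big)m,\qquad\forall s\in I_\theta.$$
If $\theta$ is small, and $\delta$ is small in terms of $\theta$, then both this bound and the one in \eqref{err} are at most $\theta^5m$.

By \eqref{wb} there is $s\in(-2\theta^4,-\theta^4)$ with $|w(s)|_3^2\leq c\theta^{-4}m$. The second inequality in \eqref{spec} then gives
$$Z(s)\leq c\theta^2m,\qquad Y(s)=W(s)+\sigma Z(s)\leq c\theta^5m.$$
Integrating \eqref{Y} and \eqref{Z} over $(s,0)$, we arrive at
$$\int_{-\theta^4}^0\big(|w|_3^2+\|\v\|^2+\theta^{-2}|w|_2^2\big)\d t\leq c\theta^2m.$$
By \eqref{gb}, the contribution of $g$ to $\NN(\theta)$ is also at most $c\theta^2m$. Hence $\NN(\theta)\leq c\theta^2m$, with $c$ independent of $\theta$ and $\delta$. It remains to fix $\theta$ so small that, in addition, $c\theta^{1/2}\leq1/2$, and then to fix $\delta$.
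\end{proof}

\section{Higher order estimates}
\label{Sec5}

Let $n$, $\theta$ and $\delta$ be as in Proposition~\ref{p:step}, and set $\delta_*=\delta/(200n)$.

\begin{proposition}
\label{p:iter}
For all $R,\tau>0$ there is $J_0=J_0(R,\tau,\Omega)$ with the following property. Let $(\varphi,\v,G)$ be admissible of size $R$ on an interval $I\supset[t_0-\tau,t_0]$. If $\omega_J(\varphi(t_0))\leq\delta_*$ for some $J\geq J_0$, then $|\varphi(t)|_2^2\leq2^J$ for all $t\in I$ with $|t-t_0|\leq4^{-J}$.
\end{proposition}

\begin{proof}
Let $t_0=0$ and $h=\varphi(0)$. Throughout the proof, $J$ is large in terms of $R$, $\tau$ and $\Omega$. Fix $j_0\geq0$ with $16^{-j_0}\leq\tau$, and put
$$j_i=j_0+ni,\qquad r_i=2^{-j_i},\qquad m_i=\NN(r_i)+\delta^{-1}R^2r_i^2.$$
By \eqref{H1}, $m_0$ is bounded in terms of $R$, $\tau$ and $\Omega$. Let $N$ be the largest integer with $j_N\leq J/3$, so that $N\geq J/(4n)$.

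Call an index $i<N$ \emph{good} if $\Lambda_{j_i}(h)\leq\delta$, and \emph{bad} otherwise. Using \eqref{blocks} for $k=0$ and for $k>J$, we find
$$\sum_{0\leq j\leq J/3}\Lambda_j(h)\leq3\sum_{k=0}^J\|P_kh\|_{L^\infty}+cR\sum_{0\leq j\leq J/3}\ \sum_{k>J}2^{j-k/2}\leq3\delta_*J+cR.$$
The number of bad indices is therefore at most
$$\frac{3\delta_*J+cR}{\delta}\leq\frac{12N}{200}+\frac{cR}{\delta}\leq\frac N{10}.$$

If $i$ is good, Proposition~\ref{p:step} gives $m_{i+1}\leq(\frac12\theta^{3/2}+\theta^2)m_i\leq\theta^{3/2}m_i$. For every $i$, the definition of $\NN$ gives $m_{i+1}\leq\theta^{-2}m_i$. Consequently, with $r=r_N=r_0\theta^N$,
$$m_N\leq\theta^{\frac{27}{20}N-\frac{4}{20}N}m_0,\qquad\text{that is,}\qquad\frac{m_N}{r}\leq\theta^{\frac{3}{20}N}\,\frac{m_0}{r_0}.$$
Thus both $r$ and $m_N/r$ tend to zero as $J\to\infty$.

Fix $\alpha\in(0,1/2)$ with $64c_0\alpha^4<1$. There is $s\in(-r^4,-r^4/2)$ such that $|\varphi(s)|_2^2\leq2r^{-2}m_N$. For large $J$ this implies
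$$|\varphi(s)|_2^2+c_0R^2\leq\alpha/r.$$
As long as $t\in[s,s+2r^4]\cap I$ and $|\varphi|_2^2\leq2\alpha/r$ on $[s,t]$, inequality \eqref{H2} gives
$$|\varphi(t)|_2^2\leq\alpha/r+2r^4c_0(2\alpha/r)^5<2\alpha/r.$$
By continuity, $|\varphi|_2^2\leq1/r$ on $[-r^4/2,r^4]\cap I$. Since $r\geq2^{-J/3}$, the claim follows.
\end{proof}

\begin{corollary}
\label{c:blow}
Let $(\varphi,\v,G)$ be admissible of finite size on $[0,T)$, with $\varphi(t)\rightharpoonup h$ in $H^1(\Omega)$ as $t\uparrow T$. If $\sup_{t<T}|\varphi(t)|_2=\infty$, then $\omega_J(h)\geq\delta_*$ for all large $J$, and
$$\|\nabla\varphi(t)\|_{L^3}^3\geq c\log\frac1{T-t}\qquad\text{for all $t$ close to $T$.}$$
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p:iter} with $\tau=T/2$. If $J\geq J_0$, $t>T/2$ and $T-t\leq4^{-J}$, then $\omega_J(\varphi(t))>\delta_*$, since otherwise $|\varphi|_2$ would be bounded up to $T$. The operators $P_k$ have finite rank, so letting $t\uparrow T$ gives the first claim. For the second, take $J=\lfloor\log_4\frac1{T-t}\rfloor$ and use \eqref{L3}.
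\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We may assume $\tau<1$. By Lemma~\ref{l:energy}, the triple $(\phi,\u,\Delta f(\phi))$ is admissible of size $\Q(R)$ on $(t_0-1,t_0+1)\cap(0,T)$. So Proposition~\ref{p:iter} gives the first assertion. By \eqref{L3}, its hypothesis holds with
$$J=J_0+\big\lceil c\,\delta_*^{-3}\|\nabla\phi(t_0)\|_{L^3}^3\big\rceil,$$
and this proves \eqref{same}. \qed

\subsection{Proof of Theorem \ref{t:blow}}
If (i) holds, then $\phi(T)\in H^2(\Omega)\subset C(\overline\Omega)$. Lemma~\ref{l:mult} shows that (ii) implies (iii). By Lemma~\ref{l:energy}, Corollary~\ref{c:blow} applies to $(\phi,\u,\Delta f(\phi))$. It shows that (iii) implies (i), and it gives \eqref{rate0} in case of blow-up. \qed

\section{The limit $\nu\to0$}
\label{Sec6}

\begin{lemma}
\label{l:CHB}
For every $\nu>0$, the weak solution $(\phi_\nu,\u_\nu)$ to the CHB system is a dissipative strong solution on $(0,T)$.
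\end{lemma}

\begin{proof}
We omit the index $\nu$. Testing \eqref{S3} with $\u$ gives
$$\nu\|\nabla\u\|^2+\|\u\|^2=\la\mu\nabla\phi,\u\ra=\la\nabla\phi\otimes\nabla\phi,\nabla\u\ra.$$
This proves \eqref{DISS} and shows that $\nu\|\nabla\u\|\leq\|\nabla\phi\|_{L^4}^2$. By interpolation,
\begin{equation}
\label{L4}
\|\nabla\phi\|_{L^4}^2\leq c\|\phi\|_1^{5/4}\|\phi\|_3^{3/4},\qquad\|\nabla\phi\|_{L^3}\leq c\|\phi\|_1^{3/4}\|\phi\|_3^{1/4}.
\end{equation}
Hence $\|\u\cdot\nabla\phi\|\leq\|\u\|_{L^6}\|\nabla\phi\|_{L^3}\leq c\nu^{-1}\|\phi\|_1^2\|\phi\|_3$. In view of \eqref{Df},
$$\partial_t\phi+A^2\phi\in L^2(0,T;L^2(\Omega)),$$
and the required regularity follows from linear theory.
\end{proof}

\subsection{Proof of Theorem \ref{t:nu}}
If the limit is strong near $t_0$, then $\phi(t_0)\in H^2(\Omega)\subset C(\overline\Omega)$. This in turn gives $\omega_J(\phi(t_0))\to0$.

Conversely, assume $\liminf_J\omega_J(\phi(t_0))<\delta_*$. Let $J_0$ be given by Theorem~\ref{t:main} for $R=\Q(\|\phi_0\|_1)$ and $\tau=t_0/2$. Fix $J\geq J_0$ with $\omega_J(\phi(t_0))<\delta_*$. By \eqref{equi} and \eqref{conv}, $\phi_{\nu_n}(t_0)\rightharpoonup\phi(t_0)$ in $H^1(\Omega)$. Hence $\omega_J(\phi_{\nu_n}(t_0))\leq\delta_*$ for large $n$.

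Lemma~\ref{l:CHB} and Theorem~\ref{t:main} now bound $\|\Delta\phi_{\nu_n}\|^2$ by $2^J$ on an interval $I$ around $t_0$ that does not depend on $n$. By \eqref{H2} and \eqref{drift}, $\phi_{\nu_n}$ is also bounded in $L^2(I;D(A^2))\cap H^1(I;L^2(\Omega))$, and these bounds pass to the limit. In particular $\mu\nabla\phi\in L^2(I;L^2(\Omega))$. The weak form of Darcy's law therefore reads $\u=\mathbb P(\mu\nabla\phi)$, and $(\phi,\u)$ is strong on $I$. \qed

\section{The blow-up set}
\label{Sec7}

In this section $(\phi,\u)$ is a strong solution to the CHHS system on $[0,T)$. Let
$$G=\Delta f(\phi),\qquad\Sigma[\phi]=\nabla\phi\otimes\nabla\phi-\tfrac12|\nabla\phi|^2I,$$
so that $\nabla\cdot\Sigma[\phi]=\Delta\phi\nabla\phi$. For a modified pressure $\pi$ with zero mean, the system reads
\begin{equation}
\label{loc}
\partial_t\phi+\u\cdot\nabla\phi+\Delta^2\phi=G,\qquad\u=-\nabla\pi-\nabla\cdot\Sigma[\phi],\qquad\nabla\cdot\u=0.
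\end{equation}
Ne\v cas' inequality gives $\|\pi\|\leq c(\|\u\|+\|\Sigma[\phi]\|)$. By Lemma~\ref{l:energy} and \eqref{L4}, we thus have $\phi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3)$ and
$$\u,\ \pi,\ G,\ \Sigma[\phi]\in L^2(\Omega\times(0,T)).$$
The plan is to surround a given point by a shell free of blow-up points, to cut off the solution in that shell, and to apply Corollary~\ref{c:blow}.

\subsection{Local estimates}

\begin{lemma}
\label{l:holder}
Let $B'\Subset B\Subset\Omega$ be balls. If $\sup_{t<T}\|\phi(t)\|_{C^{1/4}(B)}<\infty$, then
$$\phi\in L^2(0,T;H^4(B'))\cap H^1(0,T;L^2(B'))\subset C([0,T];H^2(B')).$$
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B)$ and $w=\zeta\phi$, and let $\mathcal M$ be the maximal function on $\R^3$. Splitting $w$ at the frequency $1/s$ gives, for $1\leq k<l$ and every $s>0$,
$$|\nabla^kw|\leq c\big(s^{1/4-k}\|w\|_{C^{1/4}}+s^{l-k}\mathcal M\nabla^lw\big).$$
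Optimizing in $s$, we get
$$|\nabla^kw|\leq C(\mathcal M\nabla^lw)^{(4k-1)/(4l-1)},$$
with $C$ independent of time. Let $\u_\zeta$ be the Leray projection of $-\Delta w\nabla w$ in $\R^3$. For $l\in\{3,4\}$ and $q>1$ we deduce, with all spaces taken over $\R^3\times(0,T)$,
\begin{equation}
\label{boot}
\nabla^lw\in L^q\quad\Longrightarrow\quad\u_\zeta\in L^{(4l-1)q/10},\quad\u_\zeta\cdot\nabla w\in L^{(4l-1)q/13}.
\end{equation}
The hypothesis holds with $l=3$ and $q=2$.

On an open set where $\zeta=1$, the field $\u-\u_\zeta$ is divergence free and curl free, hence harmonic. It therefore belongs to $L^2(0,T;L^\infty_{\rm loc})$ there, and $(\u-\u_\zeta)\cdot\nabla\phi$ is locally in $L^2$. So $\partial_t\phi+\Delta^2\phi\in L^{22/13}$, locally in $B$ and up to time $T$.

We now multiply $\phi$ by a cutoff in space and time, which produces errors in $L^2$, and use maximal $L^q$ regularity for $\partial_t+\Delta^2$ in $\R^3$. This gives $\partial_t\phi,\nabla^4\phi\in L^{22/13}$, locally in $B$ and up to time $T$. Repeating the argument with $l=4$ in \eqref{boot} replaces the exponent $q$ by $\min\{2,15q/13\}$. After two repetitions it equals $2$.
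\end{proof}

For $z=(x,t)$ with $t\leq T$, let $Q_r(z)=B_r(x)\times(t-r^4,t)$.

\begin{lemma}
\label{l:eps}
There is an absolute constant $\kappa>0$ such that $x_0\in\Omega$ is not a blow-up point whenever
$$\limsup_{r\to0}\frac1r\int_{Q_r(x_0,T)}|\u|^2<\kappa.$$
\end{lemma}

\begin{proof}
Let $\pi_r(t)$ be the mean of $\pi(t)$ on $B_r$. For cylinders with a given top center $z$, consider the scale invariant quantities
\begin{align*}
\cU(r)&=\frac1r\int_{Q_r}|\u|^2,&\cV(r)&=\Big(\frac1{r^3}\int_{Q_r}|\nabla\phi|^4\Big)^{1/2},\\
\cL(r)&=\frac1{r^5}\int_{Q_r}|\nabla\phi|^2,&\cP(r)&=\Big(\frac1{r^3}\int_{Q_r}|\pi-\pi_r|^2\Big)^{1/2},\\
\cG(r)&=r\int_{Q_r}G^2,&\cK(r)&=\sup_{t-r^4<s<t}\frac1r\int_{B_r}|\nabla\phi(s)|^2.
\end{align*}
Note that $\cL\leq c\cV$. In Steps 1 and 2 we rescale to $r=1$, and all constants are absolute.

\smallskip
\noindent\emph{Step 1: the local energy estimate.}
Let $\chi=\xi^4$, where $0\leq\xi\leq1$ is smooth, equals $1$ on $Q_{1/2}$, and vanishes near the parabolic boundary of $Q_1$. We test the first equation in \eqref{loc} with $-\nabla\cdot(\chi\nabla\phi)$ and use $-\Delta\phi\nabla\phi=\u+\nabla\pi$. This gives
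\begin{align*}
\frac12\ddt\int\chi|\nabla\phi|^2&+\int\chi\big(|\nabla\Delta\phi|^2+|\u|^2\big)
=\int\Big(\frac12\partial_t\chi\,|\nabla\phi|^2-G\,\nabla\cdot(\chi\nabla\phi)\Big)\\
&-\int\nabla\Delta\phi\cdot\big(\Delta\phi\nabla\chi+\nabla(\nabla\chi\cdot\nabla\phi)\big)\\
&+\int\big((\u\cdot\nabla\phi)(\nabla\chi\cdot\nabla\phi)+(\pi-\pi_1)\,\u\cdot\nabla\chi\big).
\end{align*}
An integration by parts shows that
\begin{equation}
\label{hess}
\|\xi\nabla^2\phi\|^2\leq c\|\xi^2\nabla\Delta\phi\|\,\|\nabla\phi\|_{L^2(B_1)}+c\|\nabla\phi\|_{L^2(B_1)}^2.
\end{equation}
Hence the first two integrals on the right are at most
$$\tfrac12\|\xi^2\nabla\Delta\phi\|^2+c\|\nabla\phi\|^2_{L^2(B_1)}+c\|G\|^2_{L^2(B_1)}.$$
The time integral of the last one is at most $c\|\xi^2\u\|_{L^2(Q_1)}(\cV+\cP)(1)$. This can be bounded directly or absorbed by Young's inequality. By \eqref{hess}, the resulting estimate controls $\xi^2\nabla\phi$ in $L^\infty(L^2)\cap L^2(H^2)$, and hence in $L^4(Q_1)$. Scaling back, we obtain
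\begin{equation}
\label{cacc}
(\cK+\cU+\cV)(r/2)\leq c\big[\cL+\cG+\min\{\cU^{1/2},\cV+\cP\}(\cV+\cP)\big](r).
\end{equation}

\smallskip
\noindent\emph{Step 2: decay.}
Let $w$ solve $\partial_tw+\Delta^2w=(G-\u\cdot\nabla\phi)1_{Q_{1/2}}$ in $\R^3$, with $w=0$ at early times. The gradient of the fundamental solution belongs to $L^{4/3}(\R^3\times(0,1))$. Young's convolution inequality therefore gives
$$\int_{Q_{1/2}}|\nabla w|^2\leq c\|G-\u\cdot\nabla\phi\|_{L^{4/3}(Q_{1/2})}^2\leq c\big(\cG(1)+\cU(1/2)\cV(1)\big).$$
The function $\nabla(\phi-w)$ solves the homogeneous equation in $Q_{1/2}$, so its supremum on $Q_{1/4}$ is controlled by its $L^2(Q_{1/2})$ norm. Thus, for $\rho\leq1/8$,
$$\cL(2\rho)\leq c\rho^2\cV(1)+c\rho^{-5}\big(\cG(1)+\cU(1/2)\cV(1)\big).$$
In $B_1$, the pressure is the sum of $(-\Delta)^{-1}\nabla\cdot\nabla\cdot(1_{B_1}\Sigma[\phi])$ and a harmonic function. The $L^2$ norm of the first term is at most $c\|\nabla\phi\|_{L^4(B_1)}^2$. Hence
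$$\cP(\rho)\leq c\rho\,\cP(1)+c\rho^{-3/2}\cV(1).$$
Set $\cE=\cV+\rho^{5/2}\cP$. The last two estimates and \eqref{cacc} with $r=2\rho$ give
$$\cE(\rho)\leq\big(c\rho+c_\rho\,\cU(1/2)^{1/2}+c_\rho\,\cU(1/2)\big)\cE(1)+c_\rho\,\cG(1).$$
Fixing first $\rho$ and then $\kappa$ small enough, we conclude that at every scale
\begin{equation}
\label{dec}
\cU(r/2)\leq\kappa\quad\Longrightarrow\quad\cE(\rho r)\leq\tfrac12\rho^{1/2}\cE(r)+c\,\cG(r).
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.}
We have $\cG(r)\leq r\|G\|^2_{L^2(\Omega\times(0,T))}$. By \eqref{cacc}, there is $\kappa_1>0$ such that $\cE(r)\leq\kappa_1$ and $\cG(r)\leq\kappa_1$ imply $\cU(r/2)\leq\kappa$.

At $z=(x_0,T)$, the hypothesis and \eqref{dec} show that $\cE(r)<\kappa_1$ for some arbitrarily small $r$. By continuity of the integrals, this inequality persists for all $z=(x,t)$ near $(x_0,T)$ with $t\leq T$. If $r$ is small enough, induction with \eqref{dec} gives
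$$\cE(\rho^kr)\leq\kappa_1\rho^{k/2},\qquad\forall k\geq0,$$
at all these points. By \eqref{cacc}, it follows that $\int_{B_s(x)}|\nabla\phi(t)|^2\leq Cs^{3/2}$ for small $s$, uniformly in $(x,t)$ near $(x_0,T)$. Morrey's lemma then bounds $\phi(t)$ in $C^{1/4}$ near $x_0$, and Lemma~\ref{l:holder} applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}
If $x_0$ is not a blow-up point, then $\phi(T)$ belongs to $H^2$ near $x_0$ and is continuous there. So let $x_0$ be a blow-up point, and let $B\subset\Omega$ be a ball centered at $x_0$. It suffices to prove the two lower bounds.

\smallskip
\noindent\emph{A regular shell.}
Let $s>0$. By Lemma~\ref{l:eps} and Vitali's lemma, the blow-up points are covered by balls $B_{5r_i}(x_i)$ such that $r_i<s$, the balls $B_{r_i}(x_i)$ are disjoint, and
$$\sum_ir_i\leq\frac2\kappa\sum_i\int_{Q_{r_i}(x_i,T)}|\u|^2\leq\frac2\kappa\int_{T-s^4}^T\|\u\|^2\,\d t.$$
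The right-hand side vanishes as $s\to0$. So the distances from $x_0$ to the blow-up points form a null set, and some sphere $\partial B_a(x_0)\subset B$ contains no blow-up point. Since $H^2\subset C^{1/4}$, Lemma~\ref{l:holder} and compactness provide a shell
$$D=\{a-3d<|x-x_0|<a+3d\}\Subset B$$
on which
\begin{equation}
\label{shell}
\phi\in L^2(0,T;H^4(D))\cap H^1(0,T;L^2(D))\cap L^\infty(0,T;H^2(D)).
\end{equation}

\smallskip
\noindent\emph{The localized triple.}
Let $\chi\in C_c^\infty(B_{a+d}(x_0))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_a(x_0)$. For a constant $b$, define
$$\varphi=\chi(\phi-b),\qquad\v=\mathbb P(-\Delta\varphi\nabla\varphi),\qquad\widetilde G=\partial_t\varphi+\v\cdot\nabla\varphi+A^2\varphi.$$
Then \eqref{adm} holds with source $\widetilde G$, and $\varphi$ is bounded in $H^1(\Omega)$. We claim that $\widetilde G\in L^2(\Omega\times(0,T))$.

Write $\v=-\nabla\tilde\pi-\nabla\cdot\Sigma[\varphi]$, where $\tilde\pi$ has zero mean. Testing with $\nabla A^{-1}\tilde\pi$ and using that $\Sigma[\varphi]$ has compact support, we get $\|\tilde\pi\|\leq c\|\Sigma[\varphi]\|$. Thus $\tilde\pi\in L^2(\Omega\times(0,T))$. We consider three regions.

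In $B_a(x_0)$ the function $\pi-\tilde\pi$ is harmonic. Hence $\v-\u=\nabla(\pi-\tilde\pi)$ belongs to $L^2(0,T;L^\infty(B_{a-d}(x_0)))$. On $B_{a-d}(x_0)$ we have $\widetilde G=G+(\v-\u)\cdot\nabla\phi$, which is therefore square integrable.

In $D$, \eqref{shell} gives $\nabla\varphi\in L^4(0,T;H^2(D))$, so that $\Sigma[\varphi]\in L^2(0,T;H^2(D))$. By interior elliptic regularity, $\v\in L^2(0,T;H^1_{\rm loc}(D))$. Since $\nabla\varphi\in L^\infty(0,T;H^1(D))$, all three terms of $\widetilde G$ are square integrable on $\{a-2d<|x-x_0|<a+2d\}\times(0,T)$.

Outside $B_{a+d}(x_0)$ we have $\widetilde G=0$. This proves the claim.

\smallskip
\noindent\emph{Conclusion.}
The triple $(\varphi,\v,\widetilde G)$ is admissible of finite size on $[0,T)$. As $x_0$ is a blow-up point, $|\varphi(t)|_2$ is unbounded. Corollary~\ref{c:blow} and \eqref{blocks} give, for large $J$,
$$\delta_*\leq\omega_J\big(\chi(\phi(T)-b)\big)\leq c\|\phi(T)-b\|_{L^\infty(B)}.$$
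Since $b$ is arbitrary, the first lower bound follows. The second one follows from Corollary~\ref{c:blow} as well, because $\|\nabla\varphi(t)\|_{L^3}\leq\|\nabla\phi(t)\|_{L^3(B)}+C$ with $C$ independent of $t$. \qed

\begin{remark}
The proofs of Theorems~\ref{t:main}, \ref{t:blow} and \ref{t:local} apply unchanged on a flat torus, which is the setting of \cite{WW,WZ}. By even reflection they also apply to the CHHS system in a rectangular box. In both cases Theorem~\ref{t:local} covers every point of $\overline\Omega$. In a general smooth domain, boundary points are covered by Theorem~\ref{t:blow} but not by Theorem~\ref{t:local}.
\end{remark}

\end{document}
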